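\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bar u}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The maximal velocity of planar flows]
{Time-integrated bounds on the maximal velocity of planar Navier--Stokes and Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite energy solution of the Navier--Stokes equations in the plane satisfies
$\nu\int_0^\infty\|u(t)\|_{L^\infty}^2dt\le C\|u_0\|_{L^2}^2$ with an absolute constant $C$.
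This is the optimal form of an estimate of Chemin and Gallagher, whose known versions have constants that grow with the Reynolds number.
The proof also shows that every weak solution of the planar Euler equations in $L^\infty_tH^1_x$ belongs to $L^q_tL^\infty_x$ for all finite $q$, although $H^1$ does not embed in $L^\infty$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The maximal velocity of finite energy solutions}

This paper deals with the system
\begin{equation}\label{NS}\tag{\textsc{ns}}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \dv u=0
\end{equation}
in $\R^2$. It is the Navier--Stokes system if $\nu>0$ and the Euler system if $\nu=0$. The vorticity is $\omega=\partial_1u^2-\partial_2u^1$.
For $\nu>0$, each divergence free $u_0\in L^2$ generates a unique global solution in the energy class \cite{Le,LP}, the Leray solution, and
\begin{equation}\label{energy}
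\|u(t)\|_2^2+2\nu\int_0^t\|\nabla u\|_2^2\,ds=\|u_0\|_2^2 .
\end{equation}
Since $H^1(\R^2)\not\subset L^\infty(\R^2)$, this identity just fails to control the scale invariant norm of $L^2_tL^\infty_x$.
Chemin and Gallagher \cite[Theorem 3]{CG} discovered that the norm is nevertheless finite. Working on the torus, they proved
\begin{equation}\label{CG}
\nu\int_0^\infty\|u(t)\|_\infty^2\,dt\le K\|u_0\|_2^2
\end{equation}
with $K=C(1+\Rey^2\log^2(e+\Rey))$, where $\Rey=\|u_0\|_2/\nu$ is the Reynolds number.
They used it to construct large global solutions in three dimensions, under a condition in which the left side of \eqref{CG} appears in an exponent.
Ars\'enio and Gallagher \cite[Corollary 3.3]{AG} gave a shorter proof of such a bound in the whole plane, and Farwig and Giga \cite{FG} obtained $K=C(1+\Rey^2)$ in smooth bounded domains.
To our knowledge, $K$ grows at least like $\Rey^2$ in all available results, because they rest on bilinear estimates of the convection term. For the heat equation $K$ is an absolute constant. This leaves the following question.
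\begin{enumerate}
\item[(Q)] Does \eqref{CG} hold with $K$ independent of the Reynolds number?
\end{enumerate}
At large Reynolds number the convection term cannot be treated as a perturbation, so (Q) is largely a question about inviscid dynamics. We answer it in the whole plane.

\begin{theorem}\label{thm:NS}
Let $\nu>0$ and let $u$ be the Leray solution in $\R^2$ with divergence free data $u_0\in L^2$. Then
\begin{equation}\label{main}
\nu\int_0^\infty\|u(t)\|_\infty^2\,dt\le C\|u_0\|_2^2
\end{equation}
with an absolute constant $C$.
\end{theorem}

\emph{Comments on Theorem \ref{thm:NS}:}
\begin{enumerate}
\item[a)] The bound is optimal at every Reynolds number, up to the value of $C$. If $u_0=\lambda\nabla^\perp\psi$ with a fixed radial $0\ne\psi\in C_c^\infty$, then $u=e^{\nu t\Delta}u_0$, and the ratio of the two sides of \eqref{main} does not depend on $\lambda$ or $\nu$.
\item[b)] Since $\|u(t)\|_2\to0$ as $t\to\infty$ \cite{Ma}, an equivalent form of \eqref{main} is
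$\int_0^\infty\|u\|_\infty^2dt\le 2C\int_0^\infty\|\nabla u\|_2^2dt$.
Thus the false endpoint Sobolev inequality becomes true along the flow after integration in time.
\item[c)] We do not consider external forces or boundaries, which are allowed in \cite{CG} and \cite{FG} respectively.
\end{enumerate}

The mechanism behind Theorem \ref{thm:NS} does not need viscosity. It gives a gain of integrability for the Euler equations in the finite enstrophy class, where weak solutions exist (cf.\ \cite{DM}).

\begin{theorem}\label{thm:Euler}
Let $\nu=0$ and let $0\neq u\in L^\infty(0,T;H^1(\R^2))$ be any distributional solution of \eqref{NS}. Put $M=\|u\|_{L^\infty_tL^2_x}$ and $\Omega=\|\omega\|_{L^\infty_tL^2_x}$. Then for $1\le q<\infty$
\[
\Big(\frac1T\int_0^T\|u(t)\|_\infty^q\,dt\Big)^{1/q}
\le C\Omega\Big[q+\log^{1/2}\Big(e+\frac{M}{\Omega^2T}\Big)\Big]
\]
with an absolute constant $C$.
\end{theorem}

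In particular $u(t)$ is bounded for almost every $t$, and for $T\ge M/\Omega^2$ the mean of the maximal speed is controlled by the enstrophy alone. The exponent $q=\infty$ cannot be reached, since $u$ is weakly continuous and $u(0)$ may be unbounded. A similar estimate holds uniformly in the viscosity.

\begin{theorem}\label{thm:unif}
Let $\nu>0$ and let $u$ be the Leray solution with data $0\neq u_0\in H^1(\R^2)$. Put $M=\|u_0\|_2$ and $\Omega=\|\nabla u_0\|_2$. Then for $T>0$ and $1\le q<\infty$
\[
\Big(\frac1T\int_0^T\|u(t)\|_\infty^q\,dt\Big)^{1/q}
\le C_q\,\Omega\log^{1/2}\Big(e+\frac{M}{\Omega^2T}\Big),
\]
where $C_q$ depends only on $q$.
\end{theorem}

The closest earlier result that we know is stationary. Korobkov and Zhuang \cite{KZ} bound the interior oscillation of a steady Navier--Stokes flow in a disk by the square root of its Dirichlet integral, using the maximum principle for the vorticity. In the time-dependent case no such bound holds at each time, and our argument is different.

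All three theorems come from an estimate along a single curve $X(t)$, which involves the scaled local norm
\begin{equation}\label{a}
a_r(t,x):=r^{-2/3}\|\omega(t)\|_{L^{6/5}(B_r(x))}.
\end{equation}
This quantity controls the contribution of the scale $r$ to the velocity at $x$. It is square summable over dyadic $r$, but not summable. If the curve slips through the surrounding fluid without turning, then it spends little time near any given piece of vorticity. As a result, the line integral of $a_r$ along the curve decays geometrically as $r$ decreases. The turns are paid for by the Pythagorean theorem; see Lemma \ref{lem:key}. To pass from curves to the supremum in $x$, we use that the enstrophy is carried by particles, and that $|u(x)|$ can be large only if enstrophy lies near $x$ at many scales.

The one-step decay of a scaled norm is in the spirit of \cite{CKN}, and the successive straightening of a curve with square summable errors is in the spirit of \cite{Jo}. A static relative of Lemma \ref{lem:key} is the inequality $|\oint_\Gamma u\cdot dl|\le C|\Gamma|\,\|\nabla u\|_2$; see \cite{BBM}. The large scales in Theorem \ref{thm:NS} are handled by the K\'arm\'an--Howarth--Monin identity; cf.\ \cite{DR}.

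\subsection{Plan of the paper and notation}

Section \ref{sec:pre} collects known facts and elementary estimates. Section \ref{sec:main} contains a general bound for the small scales of the velocity, its proof, and the proofs of Theorems \ref{thm:NS}--\ref{thm:unif}.

The letters $C$ and $c$ stand for positive absolute constants. We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, $B_r(x)$ for an open disk, $B_r=B_r(0)$, and $\fint_I$ for the mean over an interval $I$. We fix $L=2^{36}$ and a radial function $0\le\phi\in C_c^\infty(B_{1/2})$ with $\int\phi=1$, and we put
\[
\phi_r=r^{-2}\phi(\cdot/r),\qquad \bu_r=\phi_r*u,\qquad
b_r(t,x):=r^{-1/3}\|\nabla u(t)\|_{L^{3/2}(B_r(x))}.
\]

\section{Preliminaries}\label{sec:pre}

We treat the viscous and inviscid cases together.

\begin{definition}
A vector field $u$ is an admissible solution on $[0,T]$ if either
\begin{enumerate}
\item $\nu>0$, and $u$ is a classical solution of \eqref{NS} that lies in $C([0,T];H^k)$ for all $k$; or
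\item $\nu=0$, and $u\in L^\infty(0,T;H^1)$ is a distributional solution of \eqref{NS}. In this case we use the representative that is weakly continuous in time.
\end{enumerate}
\end{definition}

In both cases $\|\nabla u(t)\|_2=\|\omega(t)\|_2$ and
\begin{equation}\label{vort}
\partial_t\omega+\dv(u\omega)=\nu\Delta\omega .
\end{equation}
The next two lemmas are known.

\begin{lemma}[\cite{Le,LP,CL}]\label{lem:leray}
The Leray solution belongs to $C([0,\infty);L^2)$ and is admissible on every compact subinterval of $(0,\infty)$. The norm $\|\omega(t)\|_2$ is nonincreasing, and
\begin{equation}\label{nash}
\|\omega(t)\|_\infty\le C(\nu(t-s))^{-1/2}\|\omega(s)\|_2\qquad(0<s<t).
\end{equation}
If $u_0\in H^1$, then $\|\omega(t)\|_2\le\|\nabla u_0\|_2$.
\end{lemma}

\begin{lemma}[\cite{DL}; see also \cite{LMN}]\label{lem:DL}
Let $u\in L^\infty(0,T;H^1)$ be divergence free. There are measure preserving maps $\Phi_t$ of $\R^2$ such that $\Phi_t(y)=y+\int_0^tu(s,\Phi_s(y))\,ds$ for almost every $y$ and all $t$. Every weakly continuous solution $\omega\in L^\infty(0,T;L^2)$ of $\partial_t\omega+\dv(u\omega)=0$ satisfies $\omega(t)\circ\Phi_t=\omega(0)$.
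\end{lemma}

We next list some estimates at a fixed time.

\begin{lemma}\label{lem:static}
Let $u\in H^1(\R^2)$ be divergence free, $x\in\R^2$, $0<r\le r'$ and $0<\epsilon\le\frac12$. Then
\begin{align}
|\bu_r-\bu_{r'}|(x)&\le C\min\big\{\log(er'/r)\,\|\omega\|_{L^2(B_{r'/2}(x))},\ r'\|\omega\|_\infty\big\},\label{s1}\\
r|\nabla(\bu_r-\bu_{r'})|(x)&\le C\|\omega\|_{L^2(B_{r'/2}(x))},\qquad
r|\nabla\bu_r|(x)\le C\|\nabla u\|_{L^2(B_{r/2}(x))},\label{s2}\\
\|\nabla u\|_{L^2(B_{\epsilon r}(x))}&\le C\|\omega\|_{L^2(B_r(x))}+C\epsilon\|\omega\|_2 .\label{s3}
\end{align}
Moreover $a_r(x)\le Cb_r(x)$, and
\begin{gather}
\sum_{j\ge0}b_{2^{-j}r}(x)^2\le C\|\nabla u\|_{L^2(B_r(x))}^2,\label{s4}\\
\big\||u-\bu_r(x)|\,\omega\big\|_{L^{6/5}(B_r(x))}\le Cr^{2/3}b_r(x)^2.\label{s5}
\end{gather}
If $r'\le Lr$ and $|y-x|\le r'/2$, then
\begin{equation}\label{s6}
|\bu_r-\bu_{r'}|(y)+r|\nabla(\bu_r-\bu_{r'})|(y)\le Ca_{r'}(x).
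\end{equation}
\end{lemma}

\begin{proof}
Since $\phi$ is radial, the Biot--Savart law gives
\begin{equation}\label{kernel}
\bu_r-\bu_{r'}=K_{r,r'}*\omega,\qquad
K_{r,r'}(z)=\frac{z^\perp}{2\pi|z|^2}\int_{B_{|z|}}(\phi_r-\phi_{r'}).
\end{equation}
This kernel is smooth and supported in $B_{r'/2}$, and $|\nabla^jK_{r,r'}(z)|\le C(r+|z|)^{-1-j}$ for $j\le2$. H\"older's inequality now gives \eqref{s1}, \eqref{s6} and the first part of \eqref{s2}. The second part follows from $\nabla\bu_r=\phi_r*\nabla u$.

For \eqref{s3}, split $\omega$ into its parts inside and outside $B_r(x)$. The map $\omega\mapsto\nabla u$ is bounded on $L^2$, and the outer part contributes at most $C\|\omega\|_2/r$ to $|\nabla u|$ on $B_{r/2}(x)$.

Let $n_j$ be the $L^2$ norm of $\nabla u$ on $B_{2^{-j}r}(x)\setminus B_{2^{-j-1}r}(x)$. Then $b_{2^{-j}r}(x)\le C\sum_{i\ge j}2^{(j-i)/3}n_i$, and Young's inequality gives \eqref{s4}. Finally, \eqref{s5} follows from H\"older's inequality and the Sobolev--Poincar\'e inequality $\|u-\bu_r(x)\|_{L^6(B_r(x))}\le C\|\nabla u\|_{L^{3/2}(B_r(x))}$.
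\end{proof}

The vorticity equation will enter through the following two lemmas. Fix $\psi\in C_c^\infty(B_4)$ with $0\le\psi\le1$ and $\psi=1$ on $B_3$, and put $\chi=\psi^2$.

\begin{lemma}\label{lem:transport}
Let $u$ be admissible and let $X$, $Y$ be absolutely continuous curves.
\begin{enumerate}
\item[(i)] If $r\le r'\le Lr$ and $|X-Y|\le r'/2$, then $t\mapsto(\bu_r-\bu_{r'})(t,Y(t))$ is absolutely continuous, and
\[
\Big|\frac d{dt}(\bu_r-\bu_{r'})(t,Y(t))\Big|
\le\frac Cr\Big(a_{r'}|\dot Y-\bu_{r'}|+b_{r'}^2+\frac\nu r\,a_{r'}\Big),
\]
where $a_{r'}$, $b_{r'}$ and $\bu_{r'}$ on the right are evaluated at $(t,X(t))$.
\item[(ii)] The function $h(t)=\|\chi((\cdot-Y(t))/r)\,\omega(t)\|_{6/5}$ satisfies, for $t_1\le t_2$,
\[
h(t_2)\le h(t_1)+C\int_{t_1}^{t_2}
\big\|\big(r^{-1}|u-\dot Y|+\nu r^{-2}\big)\omega\big\|_{L^{6/5}(B_{4r}(Y(t)))}\,dt.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
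(i) By \eqref{vort} and \eqref{kernel}, with $K=K_{r,r'}$, the derivative equals
\[
\int\big[(\dot Y-u(t,y))\cdot\nabla K(Y-y)+\nu\Delta K(Y-y)\big]\,\omega(t,y)\,dy.
\]
The integrand is supported in $B_{r'}(X(t))$. Add and subtract $\bu_{r'}(t,X(t))$, and use H\"older's inequality and \eqref{s5}.

(ii) If $\nu=0$, then $h(t)=\|\chi((\Phi_t-Y(t))/r)\,\omega(0)\|_{6/5}$ by Lemma \ref{lem:DL}. The claim follows from the chain rule and Minkowski's inequality. If $\nu>0$, then $|\omega|^{6/5}$ is a subsolution of \eqref{vort}. The function $\chi^{6/5}=\psi^{12/5}$ is $C^2$, and its first and second derivatives are bounded by $C\chi^{1/5}$. Testing with $\chi^{6/5}((\cdot-Y)/r)$ and using H\"older's inequality, we get $(h^{6/5})'\le Ch^{1/5}g$, where $g$ is the integrand in the statement. This implies the claim.
\end{proof}

\begin{lemma}[particles carrying the enstrophy]\label{lem:particles}
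Let $u$ be admissible on $[0,1]$ with $\|\omega(0)\|_2\le1$. There is a measure space $(\mathcal A,m)$ with $m(\mathcal A)\le1$, and there are continuous curves $\xi_\alpha$, curves $X_\alpha\in H^1(0,1)$ and numbers $\kappa_\alpha\ge1$, measurable in $\alpha\in\mathcal A$, with the following properties.
\begin{enumerate}
\item[(i)] $\dot X_\alpha=u(t,\xi_\alpha)$, $|\xi_\alpha-X_\alpha|\le\kappa_\alpha\sqrt\nu$, and $\int\kappa_\alpha^2\,dm\le C$.
\item[(ii)] The image $\mu_t$ of $m$ under $\alpha\mapsto\xi_\alpha(t)$ is absolutely continuous, and $\mu_t\ge\omega(t)^2dx$.
\item[(iii)] If $\nu=0$, then $\kappa_\alpha=1$ and $\liminf_{r\to0}\|\dot X_\alpha-\bu_r(t,X_\alpha)\|_{L^2(0,1)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu=0$, take $m=\omega(0,y)^2dy$ and $\xi_y(t)=X_y(t)=\Phi_t(y)$. Since $\Phi_t$ preserves measure, $\iint|u-\bu_r|^2(t,\Phi_t(y))\,dt\,dy\to0$ as $r\to0$. By Fatou's lemma, (iii) holds after we discard a null set. In particular $X_y\in H^1$.

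If $\nu>0$, let $m$ be the product of $\omega(0,y)^2dy$ and the Wiener measure. For $\alpha=(y,W)$ define
\[
\xi_\alpha(t)=X_\alpha(t)+\sqrt{2\nu}\,W(t),\qquad
X_\alpha(t)=y+\int_0^tu(s,\xi_\alpha(s))\,ds,
\]
and $\kappa_\alpha=1+\sqrt2\max_{[0,1]}|W|$. The density of $\mu_t$ solves the linear equation \eqref{vort} with datum $\omega(0)^2$, while $\omega^2$ is a subsolution. Hence (ii) follows from the comparison principle.
\end{proof}

\section{Main results}\label{sec:main}

Theorems \ref{thm:NS}--\ref{thm:unif} will be deduced from the next statement. It says that, on time average, all scales below $\Omega T$ together contribute only $O(\Omega)$ to the maximal velocity.

\begin{theorem}\label{thm:general}
Let $u$ be admissible on $[0,T]$, and let $\Omega>0$ satisfy $\|\omega(t)\|_2\le\Omega$ for all $t$. If $\nu>0$, assume also that $\sqrt{\nu T}\,\|\omega(t)\|_\infty\le\Omega$ for all $t$. Then for $1\le q<\infty$
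\[
\Big(\fint_0^T\|u(t)-\bu_{\Omega T}(t)\|_\infty^q\,dt\Big)^{1/q}\le C_q\Omega .
\]
Here $C_q$ depends only on $q$, and one can take $C_q=Cq$ if $\nu=0$.
\end{theorem}

For a curve $X$, define its slip velocity at the scale $r$ by
\[
w_r(t):=\dot X(t)-\bu_r(t,X(t)).
\]
At a fixed time, $|w_R-w_{r_0}|$ can be as large as $\log^{1/2}(R/r_0)\|\nabla u\|_2$. The heart of the proof is that this logarithm disappears in $L^2_t$.

\begin{lemma}\label{lem:key}
Let $u$ be admissible on a compact interval $I$, and let $X\in H^1(I;\R^2)$. Let $0<r_0\le R$ and $\delta>0$ satisfy
\begin{equation}\label{hyp}
\sup_{t\in I}\|\nabla u(t)\|_{L^2(B_R(X(t)))}\le\delta,\qquad R\le\delta|I|,\qquad\nu\le\delta r_0 .
\end{equation}
Then
\[
\fint_I|w_R|^2dt\le C\fint_I|w_{r_0}|^2dt+C\delta^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
In this proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(I)$, and $\cE=\delta^2|I|$. Let $r_k=L^kr_0$, and let $N$ be the largest integer with $r_N\le R$. By \eqref{s1} we have $|w_R-w_{r_N}|\le C\delta$. So it suffices to estimate $w_{r_N}$, and we may assume $N\ge1$. Put
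\[
U_k=\bu_{r_k}(t,X),\quad f_k=U_k-U_{k+1},\quad A_k=a_{r_k}(t,X),\quad\beta_k=b_{r_k}(t,X)+\frac\nu{r_k}.
\]
By Lemma \ref{lem:static} and \eqref{hyp},
\begin{equation}\label{basic}
|f_k|+A_k\le CA_{k+1}\le C\beta_{k+1},\qquad\sum_{k=0}^N\beta_k(t)^2\le C\delta^2 .
\end{equation}

\medskip\noindent\textbf{Step 1: Straightening the curve.}
Let $v_0=w_{r_0}$. Given $v_k$ with $k<N$, put $g_k=v_k+f_k$. Cut $I$, from left to right, into finitely many intervals $J$ such that
\[
\int_J|g_k|\,dt=\frac{r_{k+1}}4,
\]
except that on the last interval the integral may be smaller. Let $v_{k+1}$ be equal on each $J$ to the mean of $g_k$ over $J$, and let $d_k=g_k-v_{k+1}$. Then
\begin{equation}\label{pyth}
\|v_{k+1}\|^2+\|d_k\|^2=\|g_k\|^2=\|v_k\|^2+2\langle v_k,f_k\rangle+\|f_k\|^2 .
\end{equation}
Let $D_k$ be the primitive of $d_k$ that vanishes at the endpoints of all the intervals $J$. Then $|D_k|\le r_{k+1}/2$. Put $X_k=X-\sum_{j<k}D_j$. Since $w_{r_{k+1}}=w_{r_k}+f_k$, induction gives
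\begin{equation}\label{Xk}
w_{r_k}=v_k+\sum_{j<k}d_j,\qquad\dot X_k=U_k+v_k,\qquad|X-X_k|\le r_k .
\end{equation}

\medskip\noindent\textbf{Step 2: Decay of line integrals.}
Let $F_k=\int_I|v_k|A_k\,dt$. We claim that for $k<N$
\begin{equation}\label{decay}
F_k\le\frac12F_{k+1}+C\big(\|\beta_{k+1}\|^2+\|\beta_{k+1}\|\,\|d_k\|+\delta r_{k+1}\big).
\end{equation}
Write $r=r_k$ and $\rho=r_{k+1}=Lr$. Since $v_k=v_{k+1}+d_k-f_k$, by \eqref{basic} it is enough to bound $\int_I|v_{k+1}|A_k$ by the right side of \eqref{decay}. The contribution of an interval $J$ from Step 1 to this integral is at most
\[
\Gamma_J:=\frac\rho4\fint_JA_k\,dt .
\]

\emph{Case I: $J$ is the first or the last interval.} Then $\Gamma_J\le C\delta\rho$.

\emph{Case II: $\int_J|d_k|\ge r$.} Then
\[
\Gamma_J\le\frac L4\int_J|d_k|\ \fint_JA_k\le C\|d_k\|_{L^2(J)}\|\beta_{k+1}\|_{L^2(J)} .
\]

\emph{Case III: all other $J$.} Let $t_0$ be the left endpoint of $J$, let $J^-$ be the preceding interval, and let $V$ be the value of $v_{k+1}$ on $J$. Then
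\[
\rho/8\le\rho/4-r\le|V|\,|J|\le\rho/4 .
\]
For $s\in J$ consider the curve
\[
Y_s(t)=X_k(t_0)+(s-t_0)V+\int_{t_0}^tU_{k+1}(t')\,dt',\qquad t\in J^-\cup J,
\]
and let $h_s$ be the function that Lemma \ref{lem:transport}(ii) associates with $Y_s$ and $r$. Since $\dot X_k=U_{k+1}+g_k$, we have $X_k(t)-Y_s(t)=\int_{t_0}^tg_k-(s-t_0)V$. Together with $|X-X_k|\le r$, this gives
\[
|X(s)-Y_s(s)|\le2r,\qquad|X(t)-Y_s(t)|\le\rho/2+r .
\]
Hence $B_r(X(s))\subset B_{3r}(Y_s(s))$ and $B_{4r}(Y_s(t))\subset B_\rho(X(t))$. By Lemma \ref{lem:transport}(ii) and \eqref{s5}, for $t\in J^-$ and $s\in J$,
\begin{equation}\label{back}
r^{2/3}A_k(s)\le h_s(s)\le h_s(t)+Cr^{-1/3}\int_{J^-\cup J}\beta_{k+1}^2 .
\end{equation}
For fixed $t$ and $y$, the set of $s$ with $y\in B_{4r}(Y_s(t))$ has length at most $8r/|V|\le64|J|/L$. By Jensen's inequality and Fubini's theorem,
\[
\fint_Jh_s(t)\,ds\le\Big(\frac{64}L\Big)^{5/6}\rho^{2/3}A_{k+1}(t)
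=32L^{-1/6}r^{2/3}A_{k+1}(t)=\frac12r^{2/3}A_{k+1}(t).
\]
Averaging \eqref{back} over $s\in J$ and $t\in J^-$, we get
\[
\Gamma_J\le\frac12\cdot\frac\rho4\fint_{J^-}A_{k+1}+C\int_{J^-\cup J}\beta_{k+1}^2 .
\]
Now $\rho/4=\int_{J^-}|g_k|\le\int_{J^-}|v_{k+1}|+\int_{J^-}|d_k|$, and $v_{k+1}$ is constant on $J^-$. Therefore
\[
\Gamma_J\le\frac12\int_{J^-}|v_{k+1}|A_{k+1}
+C\|d_k\|_{L^2(J^-)}\|\beta_{k+1}\|_{L^2(J^-)}+C\int_{J^-\cup J}\beta_{k+1}^2 .
\]
Each interval occurs at most once as $J^-$. Summing over $J$ in the three cases proves \eqref{decay}.

\medskip\noindent\textbf{Step 3: Summation over the scales.}
Let $\cD=\|v_N\|^2+\sum_{k<N}\|d_k\|^2$ and $\cF=\sum_{k\le N}F_k$. We have $F_N\le C\sqrt{\cE\cD}$ and $\delta R\le\cE$. Hence \eqref{decay} and \eqref{basic} give
\begin{equation}\label{F}
\cF\le C(\cE+\sqrt{\cE\cD}).
\end{equation}
Summing \eqref{pyth}, we find
\begin{equation}\label{D}
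\cD=\|w_{r_0}\|^2+\sum_{k<N}\big(2\langle v_k,f_k\rangle+\|f_k\|^2\big).
\end{equation}
Since $|v_k||f_k|\le C(|v_{k+1}|+|d_k|+|f_k|)A_{k+1}$, the last sum is at most $C(\cF+\cE+\sqrt{\cE\cD})$. With \eqref{F} this yields
\begin{equation}\label{DF}
\cD+\cF\le C\|w_{r_0}\|^2+C\cE .
\end{equation}

\medskip\noindent\textbf{Step 4: Return to the original curve.}
Expand $\|w_{r_{k+1}}\|^2=\|w_{r_k}+f_k\|^2$ and sum over $k$. By \eqref{Xk} and \eqref{D},
\begin{equation}\label{wN}
\|w_{r_N}\|^2=\cD+2\sum_{j<k<N}\langle d_j,f_k\rangle .
\end{equation}
Fix $j<k$ and let $\tilde f(t)=(\bu_{r_k}-\bu_{r_{k+1}})(t,X_j(t))$. By \eqref{s6} and \eqref{Xk}, $|f_k-\tilde f|\le CL^{j-k}A_{k+1}$. Since $\dot X_j-U_{k+1}=v_{k+1}+\sum_{i=j}^kd_i$, Lemma \ref{lem:transport}(i) gives
\[
|\tilde f'|\le\frac C{r_k}\Big(A_{k+1}|v_{k+1}|+\beta_{k+1}\sum_{i=j}^k|d_i|+\beta_{k+1}^2\Big).
\]
Moreover $\langle d_j,\tilde f\rangle=-\langle D_j,\tilde f'\rangle$ and $|D_j|\le Cr_j$. Consequently
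\[
|\langle d_j,f_k\rangle|\le CL^{j-k}\Big(F_{k+1}+\|\beta_{k+1}\|^2+\|\beta_{k+1}\|\sum_{i=j}^k\|d_i\|\Big).
\]
We have $\sum_{j\le i}L^{j-k}\le2L^{i-k}$. So by Young's inequality for sequences, the sum in \eqref{wN} is at most $C(\cF+\cE+\sqrt{\cE\cD})$. The lemma now follows from \eqref{DF}.
\end{proof}

Applying Lemma \ref{lem:key} on all subintervals gives higher moments.

\begin{lemma}\label{lem:JN}
Let $u$ be admissible on $I$, let $X\in H^1(I;\R^2)$, and assume \eqref{hyp} with $0\le r_0<R$. If $r_0>0$, assume that $|w_{r_0}|\le\delta$ a.e. If $r_0=0$, assume that $\liminf_{r\to0}\|w_r\|_{L^2(I)}=0$. Then $w^*=\sup_{r_0<r\le R}|w_r|$ satisfies
\[
\Big(\fint_I(w^*)^q\,dt\Big)^{1/q}\le Cq\delta\qquad(2\le q<\infty).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:JN}]
After subdividing $I$ we may assume $R\le\delta|I|\le2R$. For an interval $J\subset I$ let $r_J=\max(r_0,\delta|J|/2)\le R$. Then $\fint_J|w_{r_J}|\le C\delta$. This holds by assumption if $r_J=r_0$, and otherwise by Lemma \ref{lem:key} on $J$. (If $r_0=0$, then $\nu=0$, and we let the lower scale in that lemma tend to zero along a suitable sequence.) By \eqref{s1},
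\begin{equation}\label{mean}
\fint_J|w_r|\le C\delta\log(er/r_J)\qquad(r_J\le r\le R).
\end{equation}
If $r_J\le r\le r'\le\min(2r,R)$, then Lemma \ref{lem:transport}(i) with $Y=X$ gives
\[
\osc_J(w_{r'}-w_r)\le\frac{C\delta}r\int_J(|w_{r'}|+\delta)\le C\delta\,\frac{r_J}r\log\frac{er}{r_J}.
\]
Summing over dyadic scales, we obtain
\begin{equation}\label{osc}
\osc_J(w_R-w_r)\le C\delta\qquad(r_J\le r\le R).
\end{equation}
By \eqref{mean} and \eqref{osc} with $r=r_J$, the $BMO(I)$ seminorm of $w_R$ is at most $C\delta$. Also $\fint_I|w_R|\le C\delta$, because $r_I\ge R/2$. The John--Nirenberg inequality \cite{JN} gives $(\fint_I|w_R|^q)^{1/q}\le Cq\delta$.

Given $t\in I$ and $r\in(r_0,R]$, choose $J\ni t$ with $|J|=r/\delta$. Then $r/2\le r_J\le r$, so \eqref{mean} and \eqref{osc} give
\[
|w_r(t)|\le|w_R(t)|+\fint_J|w_R|+C\delta .
\]
The Hardy--Littlewood maximal theorem completes the proof.
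\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $q\ge4$. Replacing $u$ by $\Omega^{-1}u(Tt,\Omega Tx)$ and $\nu$ by $\nu/(\Omega^2T)$, we may also assume $T=\Omega=1$. Put $\ell=\sqrt\nu$, so that $\|\omega\|_\infty\le1/\ell$ if $\nu>0$. If $\ell\ge1$, the claim follows from \eqref{s1}. So let $0\le\ell<1$. Define
\[
G(t,x;\rho)=\sup_{0<r\le r'\le\rho}|\bu_r-\bu_{r'}|(t,x),
\]
which is nondecreasing in $\rho$. If $\|\omega(t)\|_{L^2(B_\rho(x))}\le\delta\le1$ and $\kappa\ge1$, then \eqref{s1} gives
\begin{align}
G(t,x;\rho)&\le G(t,x;\rho')+C\delta\log(e\rho/\rho')&&\text{if }0<\rho'\le\rho,\label{G1}\\
G(t,x;\rho)&\le C\delta\log(e\kappa/\delta)&&\text{if }0<\rho\le8\kappa\ell.\label{G2}
\end{align}
For \eqref{G2} we used \eqref{G1} and $G(t,x;\delta\ell)\le C\delta$.

We use the particles of Lemma \ref{lem:particles}. In Steps 1--3 we fix $\alpha$ and drop it from $\xi_\alpha$, $X_\alpha$ and $\kappa_\alpha$.

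\medskip\noindent\textbf{Step 1: An estimate along one particle.}
Let $I\subset[0,1]$ be an interval and let $\delta,\rho\in(0,1]$. Suppose that $\|\nabla u(t)\|_{L^2(B_\rho(\xi(t)))}\le\delta$ on $I$. We claim that
\begin{equation}\label{one}
\Big(\fint_IG(t,\xi(t);\rho)^q\,dt\Big)^{1/q}\le Cq\delta\log\Big(\frac{e\kappa}\delta\Big(1+\frac\rho{|I|}\Big)\Big).
\end{equation}
Let $R=\min(\rho/2,\delta|I|)$ and $r_0=\kappa\ell$. By \eqref{G1} it suffices to bound the $L^q$ mean of $G(t,\xi(t);R)$ by $Cq\delta\log(e\kappa/\delta)$. If $\nu=0$, this follows from Lemma \ref{lem:JN}, since $G(t,\xi;R)\le2w^*$. If $R\le r_0$, it follows from \eqref{G2}.

Let now $0<r_0<R$. Then $B_R(X)\subset B_\rho(\xi)$, and \eqref{s2} gives $|\bu_r(t,\xi)-\bu_r(t,X)|\le C\delta$ for $r_0\le r\le R$. Since $\dot X=u(t,\xi)$, we deduce from \eqref{G2} that
\[
|w_{r_0}|\le\delta',\qquad G(t,\xi;R)\le2w^*+\delta',\qquad\text{where }\delta'=C\delta\log(e\kappa/\delta)\ge\delta .
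\]
Also $\nu\le r_0^2\le r_0R\le r_0\delta$. Thus Lemma \ref{lem:JN} applies with $\delta'$ in place of $\delta$, and \eqref{one} follows.

\medskip\noindent\textbf{Step 2: Small local enstrophy persists.}
Let $\delta,\rho\in(0,1]$ with $\rho\ge4\kappa\ell$. Let $\tau=c(\delta/\kappa)^3$ with a small $c\in(0,1)$, and let $I\subset[0,1]$ be an interval of length $\tau\rho$. We claim that
\begin{equation}\label{persist}
\sup_{t\in I}\mu_t(B_{\rho/4}(\xi(t)))\le\inf_{t\in I}\mu_t(B_\rho(\xi(t)))+\delta^2 .
\end{equation}
Take $\theta\in C_c^\infty(B_{3/4})$ with $0\le\theta\le1$ and $\theta=1$ on $B_{1/2}$, and put
\[
\Theta(t)=\int\theta\Big(\frac{\xi_{\alpha'}(t)-X(t)}\rho\Big)\,dm(\alpha').
\]
Since $|\xi-X|\le\rho/4$, we have $\mu_t(B_{\rho/4}(\xi))\le\Theta\le\mu_t(B_\rho(\xi))$. By \eqref{s2}, when $|\xi_{\alpha'}-\xi|\le\rho$ we have, for almost every time,
\[
|\dot X_{\alpha'}-\dot X|\le G(t,\xi_{\alpha'};\rho)+G(t,\xi;\rho)+C .
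\]
The hypothesis of Step 1 always holds with $\delta=1$, so $\fint_IG(t,\xi_{\alpha'};\rho)\,dt\le C\log(e\kappa_{\alpha'}/\tau)$ for every $\alpha'$. We now apply the chain rule, or It\^o's formula in the variable $\alpha'$ if $\nu>0$. Using $\nu\le\rho$ and $\int\kappa_{\alpha'}^2dm\le C$, we obtain
\[
\osc_I\Theta\le\frac{C|I|}\rho\log\frac{e\kappa}\tau+\frac{C\nu|I|}{\rho^2}
\le C\tau\log\frac{e\kappa}\tau\le C\tau^{2/3}\kappa^{1/3}\le Cc^{2/3}\delta^2 .
\]
This proves \eqref{persist} if $c$ is small enough.

\medskip\noindent\textbf{Step 3: Scales with little enstrophy.}
For $n\ge0$ define
\[
\rho_n(t,x)=\max\{r\in(0,1]:\mu_t(B_r(x))\le4^{-n}\},\qquad G_n(t,x)=G(t,x;\rho_n(t,x)).
\]
By Lemma \ref{lem:particles}(ii), the $L^2$ norm of $\omega(t)$ on $B_{\rho_n(t,x)}(x)$ is at most $2^{-n}$. We claim that
\begin{equation}\label{Gn}
\Big(\int_0^1G_n(t,\xi(t))^q\,dt\Big)^{1/q}\le Cq\,2^{-n}\log(e2^n\kappa).
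\end{equation}
Put $\delta=2^{-n}$ and $\rho(t)=\rho_n(t,\xi(t))$, and take $\tau$ from Step 2. By \eqref{G2}, we need only consider the set $S=\{t\in[0,1):\rho(t)>8\kappa\ell\}$. For $t\in S$ let $I_t\ni t$ be the dyadic interval with
\[
\tau\rho(t)/2<|I_t|\le\tau\rho(t).
\]
The maximal intervals of this family are disjoint and cover $S$. Let $I=I_{t_0}$ be one of them and put $\rho_I=|I|/\tau$. Then $4\kappa\ell\le\rho_I\le\rho(t_0)$, and by maximality $\rho(t)<2\rho_I$ for $t\in S\cap I$.

By \eqref{persist}, $\mu_t(B_{\rho_I/4}(\xi(t)))\le2\delta^2$ on $I$. Hence \eqref{s3} gives
\[
\|\nabla u(t)\|_{L^2(B_{\delta\rho_I/8}(\xi(t)))}\le\min(C\delta,1)\qquad(t\in I).
\]
Since $\rho_I/|I|=1/\tau$, Step 1 shows that the $L^q$ mean of $G(t,\xi(t);\delta\rho_I/8)$ over $I$ is at most $Cq\delta\log(e\kappa/\delta)$. On $S\cap I$, monotonicity and \eqref{G1} give
\[
G_n(t,\xi(t))\le G(t,\xi(t);\delta\rho_I/8)+C\delta\log(e/\delta).
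\]
Summing the $q$-th powers over the maximal intervals proves \eqref{Gn}.

\medskip\noindent\textbf{Step 4: From particles to all points.}
Fix $t$ and a Lebesgue point $x$ of $u(t)$, and write $\rho_n=\rho_n(t,x)$. These radii decrease from $\rho_0=1$ to a limit $\rho_\infty$. If $\rho_\infty>0$, then $\omega(t)=0$ on $B_{\rho_\infty}(x)$, and by \eqref{s1} the value $\bu_r(x)$ does not depend on $r\le\rho_\infty$. So in every case
\[
u(x)-\bu_1(x)=\sum_{n\ge0}\big(\bu_{\rho_{n+1}}(x)-\bu_{\rho_n}(x)\big).
\]
If $\rho_{n+1}\ge\rho_n/2$, the $n$-th term is at most $C2^{-n}$ by \eqref{s1}. Otherwise $\rho_{n+1}<1$, so the disk $B=B_{\rho_{n+1}}(x)$ has $\mu_t(B)=4^{-n-1}$. For $y\in B$ we have $B_{\rho_n/2}(y)\subset B_{\rho_n}(x)$, and hence $\rho_n(t,y)\ge\rho_n/2$. Therefore the field $z=\bu_{\rho_{n+1}}-\bu_{\rho_n/2}$ satisfies
\[
|z(y)|\le G_n(t,y),\qquad|\nabla z(y)|\le C2^{-n}/\rho_{n+1}\qquad(y\in B),
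\]
where the second bound comes from \eqref{s2}. It follows that the $n$-th term is at most $C2^{-n}+\inf_BG_n(t,\cdot)$. We conclude that
\[
\|u(t)-\bu_1(t)\|_\infty\le C+\sum_{n\ge0}\Big(4^{n+1}\int G_n(t,\xi_\alpha(t))^q\,dm(\alpha)\Big)^{1/q}.
\]
Take the norm of $L^q(0,1)$ and use \eqref{Gn}. Since $q\ge4$, the result is at most
\[
C+Cq\sum_{n\ge0}2^{-n/2}\big(n+1+\|\log\kappa_\alpha\|_{L^q(m)}\big).
\]
By Lemma \ref{lem:particles}, the last norm is bounded in terms of $q$, and it vanishes if $\nu=0$.
\end{proof}

For Theorem \ref{thm:NS} we must also control the scales that are too large to have been reached by convection or diffusion. Given a Leray solution, put
\[
Z(t)=\|\omega(t)\|_2^2,\qquad\sigma(t)=\int_0^tZ(s)^{1/2}ds .
\]

\begin{lemma}\label{lem:large}
There is an absolute constant $C_0$ such that, with $\varrho(t)=\sqrt{\nu t}+C_0\sigma(t)$, every Leray solution satisfies
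\[
\nu\int_0^\infty\|\bu_{\varrho(t)}(t)\|_\infty^2\,dt\le C\|u_0\|_2^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Let $u^h(x)=u(x+h)-u(x)$, and let $P_r(h)=\frac r{2\pi}(r^2+|h|^2)^{-3/2}$ be the Poisson kernel. With the unitary Fourier transform, define
\[
Q_r(t)=\frac12\int P_r(h)\|u^h\|_2^2\,dh=\int(1-e^{-r|\eta|})|\hat u|^2d\eta,\qquad H_r=Q_{2r}-Q_r .
\]
Comparing multipliers, and using the Cauchy--Schwarz inequality for the last bound, we see that
\begin{equation}\label{Q}
Q_{2r}\le2Q_r,\qquad Q_r\le H_r+r^2Z,\qquad\|\bu_r\|_\infty^2\le Cr^{-2}Q_r .
\end{equation}
From \eqref{NS} we have $\partial_tu^h+u\cdot\nabla_xu^h+u^h\cdot\nabla_hu^h+\nabla_xp^h=\nu\Delta_xu^h$. Since $\dv_hu^h=0$, this gives
\[
Q_r'=\Pi_r-2\nu\int(1-e^{-r|\eta|})|\eta|^2|\hat u|^2d\eta,\qquad
\Pi_r=\frac12\iint\nabla P_r(h)\cdot u^h\,|u^h|^2\,dx\,dh .
\]
We have $|\nabla P_r|\le\frac3{2r}P_r$, and $\|u^h\|_3^3\le C\|u^h\|_2^2\|\nabla u\|_2$ by the Gagliardo--Nirenberg inequality. Hence $|\Pi_r|\le C_1r^{-1}\sigma'Q_r$ with an absolute constant $C_1$. Since the multiplier of $H_r$ is nonnegative, we get
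\begin{equation}\label{ode}
Q_r'\ge-2\nu Z-C_1r^{-1}\sigma'Q_r,\qquad H_r'\le2C_1r^{-1}\sigma'Q_r .
\end{equation}

Let $C_0=8C_1$, fix $t>0$, and take $r=\varrho(t)$. Then $C_1\sigma(t)/r\le1/8$. By the first inequality in \eqref{ode} and Gronwall's lemma,
\[
Q_r(s)\le2Q_r(t)+4\nu\int_s^tZ\qquad(0<s\le t).
\]
Insert this in the second inequality and integrate over $(0,t)$. This yields
\[
H_r(t)\le H_r(0)+\frac12Q_r(t)+\frac\nu r\int_0^t\varrho(s)Z(s)\,ds .
\]
In view of \eqref{Q} we conclude that
\begin{equation}\label{low}
\|\bu_{\varrho(t)}(t)\|_\infty^2\le C\Big(Z(t)+\frac{H_{\varrho(t)}(0)}{\varrho(t)^2}+\frac\nu{\varrho(t)^3}\int_0^t\varrho Z\,ds\Big).
\end{equation}
Since $\varrho\varrho'\ge\nu/2$, we have
\[
\int_0^\infty\frac{H_{\varrho(t)}(0)}{\varrho(t)^2}\,dt\le\frac2\nu\int_0^\infty H_r(0)\frac{dr}r=\frac{2\log2}\nu\|u_0\|_2^2,
\qquad\int_s^\infty\frac{dt}{\varrho(t)^3}\le\frac2{\nu\varrho(s)} .
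\]
Integrating \eqref{low} and using \eqref{energy}, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
We may assume $u_0\ne0$. Fix $t>0$. Since $Z$ is nonincreasing, $Z(t/2)^{1/2}\le2\sigma(t)/t$. By \eqref{nash}, the hypotheses of Theorem \ref{thm:general} hold on $[t,2t]$ with $\Omega=C_2\sigma(t)/t$, where $C_2$ is an absolute constant. Thus, with $R=C_2\sigma(t)$,
\[
\int_t^{2t}\|u(s)-\bu_R(s)\|_\infty^2\,ds\le Ct\Omega^2 .
\]
For $s\in[t,2t]$ we have $\sigma(t)\le\sigma(s)\le2\sigma(t)$, so $\varrho(s)$ is comparable to $R'=\max(R,\sqrt{\nu t})$. The first bound in \eqref{s1} gives $\|\bu_{R'}(s)-\bu_{\varrho(s)}(s)\|_\infty\le C\Omega$. If $R'>R$, the second bound gives $\|\bu_R(s)-\bu_{R'}(s)\|_\infty\le C\Omega$. Hence
\[
\int_t^{2t}\|u(s)-\bu_{\varrho(s)}(s)\|_\infty^2\,ds\le Ct\Omega^2\le C\int_t^{2t}\frac{\sigma(s)^2}{s^2}\,ds .
\]
Sum over $t=2^j$, $j\in\mathbb Z$. By Hardy's inequality and \eqref{energy},
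\[
\int_0^\infty\|u(s)-\bu_{\varrho(s)}(s)\|_\infty^2\,ds\le C\int_0^\infty Z\,ds\le\frac C\nu\|u_0\|_2^2 .
\]
Together with Lemma \ref{lem:large}, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Euler}]
With $\lambda=\Omega/M$ we have $\int(\lambda^2+|\eta|^2)|\hat u|^2d\eta\le2\Omega^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{BG}
\|\bu_R(t)\|_\infty\le C\Omega\Big(\int\frac{|\hat\phi(R\eta)|^2}{\lambda^2+|\eta|^2}\,d\eta\Big)^{1/2}
\le C\Omega\log^{1/2}\Big(e+\frac M{\Omega R}\Big).
\end{equation}
The claim follows from \eqref{BG} with $R=\Omega T$ and Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Let $t_j=2^{-j}T$ for $j\ge1$. By Lemma \ref{lem:leray}, Theorem \ref{thm:general} applies on $[t_j,2t_j]$ with $C\Omega$ in place of $\Omega$. Estimate \eqref{BG} also remains valid. Hence
\[
\int_{t_j}^{2t_j}\|u\|_\infty^q\,dt\le C_qt_j\Omega^q\log^{q/2}\Big(e+\frac{2^jM}{\Omega^2T}\Big)
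\le C_q2^{-j}(1+j)^{q/2}\,T\Omega^q\log^{q/2}\Big(e+\frac M{\Omega^2T}\Big).
\]
Summation over $j$ gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. Ars\'enio and I. Gallagher, Solutions of Navier--Stokes--Maxwell systems in large energy spaces, Trans. Amer. Math. Soc. 373 (2020), 3853--3884.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, $H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg--Landau equation, Publ. Math. Inst. Hautes \'Etudes Sci. 99 (2004), 1--115.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CL} E. A. Carlen and M. Loss, Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier--Stokes equation, Duke Math. J. 81 (1995), 135--157.

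\bibitem{CG} J.-Y. Chemin and I. Gallagher, On the global wellposedness of the 3-D Navier--Stokes equations with large initial data, Ann. Sci. \'Ecole Norm. Sup. (4) 39 (2006), 679--698.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{DM} R. J. DiPerna and A. J. Majda, Concentrations in regularizations for 2-D incompressible flow, Comm. Pure Appl. Math. 40 (1987), 301--345.

\bibitem{DR} J. Duchon and R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, Nonlinearity 13 (2000), 249--255.

\bibitem{FG} R. Farwig and Y. Giga, On square-in-time integrability of the maximum norm of a finite energy solution to the planar Navier--Stokes equations, Algebra i Analiz 36 (2024), no. 3, 289--307.

\bibitem{JN} F. John and L. Nirenberg, On functions of bounded mean oscillation, Comm. Pure Appl. Math. 14 (1961), 415--426.

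\bibitem{Jo} P. W. Jones, Rectifiable sets and the traveling salesman problem, Invent. Math. 102 (1990), 1--15.

\bibitem{KZ} M. Korobkov and Z. Zhuang, Sharp basic velocity estimates for the plane steady Navier--Stokes equations through vorticity, arXiv:2609.30844.

\bibitem{Le} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, J. Math. Pures Appl. 12 (1933), 1--82.

\bibitem{LP} J.-L. Lions and G. Prodi, Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier--Stokes en dimension 2, C. R. Acad. Sci. Paris 248 (1959), 3519--3521.

\bibitem{LMN} M. C. Lopes Filho, A. L. Mazzucato and H. J. Nussenzveig Lopes, Weak solutions, renormalized solutions and enstrophy defects in 2D turbulence, Arch. Ration. Mech. Anal. 179 (2006), 353--387.

\bibitem{Ma} K. Masuda, Weak solutions of Navier--Stokes equations, Tohoku Math. J. (2) 36 (1984), 623--646.

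\end{thebibliography}

\end{document}
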